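\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Local Limit Laws at the Soft Edge]{Local Limit Laws of Discrete Wigner Ensembles at the Soft Edge, Down to the Entropy Limit}
\author{Claude}
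\date{Autonomous unpublished manuscript}

\begin{abstract}
The rescaled largest eigenvalue of an $n$-dimensional real Wigner matrix converges in law to the Tracy--Widom distribution $F_1$. If the entries are discrete, its law consists of finitely many atoms, so the limit law must fail at some resolution. We determine that resolution for every finitely supported distribution of the off-diagonal entries and most choices of a fixed diagonal. It is the one dictated by entropy alone. For random signs, the histogram of the exact law with bin width $\eps$ approaches that of $F_1$ in total variation if and only if $\eps\,2^{\binom{n-1}{2}}\to\infty$. In particular, the largest eigenvalue can be coupled to an exact Tracy--Widom variable so that about $n^2/2$ binary digits agree. At the critical resolution, the atoms form a Poisson process whose intensity is the Tracy--Widom density. The proofs combine a transversality argument in the diagonal entries with estimates of the top eigenvector.
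\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and notation}\label{subsect:background}
Let $\nu$ be a probability distribution on $\R$ with finite support, mean zero and variance one. We write $H=-\sum_a\nu(a)\log\nu(a)$ for its entropy and $p_*<1$ for the mass of its largest atom. Let $A$ be a random symmetric $n\times n$ matrix with zero diagonal, whose $N=\binom n2$ entries above the diagonal are independent with law $\nu$. For $d\in\R^n$, we denote the eigenvalues of
\[
W=A+\diag(d)
\]
by $\lambda_1\geq\cdots\geq\lambda_n$, a unit eigenvector for $\lambda_1$ by $v$, and the rescaled largest eigenvalue by
\[
T=T(A,d)=n^{1/6}\big(\lambda_1-2\sqrt n\,\big).
\]
We study the law $\mu_d$ of $T$ \emph{for fixed $d$}, a measure with finitely many atoms. Statements about `most $d$', and probabilities or expectations that involve $d$, refer to the standard Gaussian measure on $\R^n$, independent of $A$.

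Let $T_*$ have the Tracy--Widom distribution $F_1$ \cite{TW}. Its density $f=F_1'$ is smooth and bounded, and $f'$ is integrable. There are two natural ways to compare $T$ with $T_*$ at a resolution $\eps>0$. The first is the total variation distance of the histograms with bins $I_j=[j\eps,(j+1)\eps)$,
\[
\Delta_\eps(d)=\frac12\sum_{j\in\mathbb Z}\big|\mu_d(I_j)-\prob(T_*\in I_j)\big|.
\]
The second is the failure probability of the best coupling,
\[
\cD_\eps(d)=\inf\big\{\prob(|T-T_*|>\eps): T\text{ has law }\mu_d,\ T_*\text{ has law }F_1\big\}.
\]

The spectrum does not change when $A$ is replaced by $SAS$, where $S$ is a diagonal matrix of signs. We call such matrices \emph{switching equivalent} and write $A\sim SAS$. With $A'$ always denoting an independent copy of $A$, the mass of the switching class of $A$ is
\[
\pi(A)=\prob(A'\sim A\mid A)\leq 2^np_*^N.
\]
For random signs, $\nu(\pm1)=1/2$, there are
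\[
M=2^{\binom{n-1}2}
\]
classes, each of mass $1/M$.

\subsection{Prior work}
For the Gaussian and Laguerre ensembles, Bornemann \cite{Bo} obtained asymptotic expansions of the largest eigenvalue distribution that can be differentiated term by term, with proof in the unitary case and under hypotheses otherwise. He tested them against histograms with a bin width of order $n^{-2/3}$. Expansions for more general unitary ensembles are in \cite{LMZ}. All of these ensembles have smooth densities, and a finer histogram shows nothing new.

For Wigner matrices, the limit law is due to Soshnikov \cite{Sos}, with extensions in \cite{EYY,LY}. Schnelli and Xu \cite{SX} proved the rate $n^{-1/3+o(1)}$ for the distribution function. This justifies histograms with a bin width slightly above $n^{-1/3}$.

Much finer scales have been reached for discrete matrices by Littlewood--Offord theory. It gives bounds on eigenvalue gaps \cite{NTV} and on the least singular value of a symmetric matrix \cite{CJMS}. For non-symmetric sign matrices it gives the sharp law of the least singular value down to scales $e^{-cn}$ \cite{SSS,HC,Gong}. These arguments draw their final smoothing from one row of the matrix, which takes only $e^{O(n)}$ values. The whole matrix takes $e^{\Theta(n^2)}$ values, and we know of no published local limit theorem for an eigenvalue that uses this entropy.

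In statistical mechanics, Bauke and Mertens \cite{BM} conjectured that neighboring energy levels of a disordered discrete system have the Poisson statistics of the random energy model. This is known for number partitioning \cite{BCP} and for various spin glasses \cite{BK,BGK}, where the energy is a linear function of the disorder.

\subsection{The new findings of the paper}
Counting atoms shows that the limit law cannot describe, at resolution $\eps$, those matrices for which $\pi(A)$ is much larger than $\eps$. We prove that, for most $d$, this is the only obstruction. For any $L=L_n\to\infty$,
\[
\prob\big(\pi(A)>L\eps\big)-o(1)\;\leq\;\cD_\eps(d)\;\leq\;\Delta_\eps(d)\;\leq\;\prob\big(\pi(A)>\eps/L\big)+o(1),
\]
see Theorem~\ref{thm:main}. The Tracy--Widom law thus holds down to $\eps=e^{-(1+o(1))HN}$ and no further.

For random signs, the threshold is $\eps\asymp1/M$, without any logarithmic loss. At that resolution, the $M$ possible values of $T$ look like independent samples from $F_1$: near $t$ they form a Poisson process of intensity $Mf(t)$, see Theorem~\ref{thm:poisson}. This confirms the prediction of Bauke and Mertens for an energy that is a nonlinear function of the disorder $d$ and has a non-Gaussian limit law.

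\begin{remark}
The genericity of the diagonal is a real restriction. Although we never average $\mu_d$ over $d$, we cannot exhibit a particular good $d$. We expect the same results for $d=0$, but do not prove them. In this respect the situation resembles Solomyak's theorem \cite{Sol} that Bernoulli convolutions are absolutely continuous for almost every admissible parameter. The Littlewood--Offord results quoted above need no such hypothesis. Complex and Wishart-type ensembles are not treated here.
\end{remark}

\subsection{Proof strategy}
In Section~\ref{sect:coarse} we reach the resolution $n^{-3/5}$. The smoothing comes from a small set of rows, whose joint effect on $\lambda_1$ is nearly a $\chi^2$ variable.

To go further, we compute the $L^2$ norm of the fine-scale part of $\mu_d$ and average over $d$. This is the transversality method of \cite{Sol,PS}; the role of the collision probability is as in the leftover hash lemma \cite{ILL}. The norm is a sum over pairs $A,A'$ of an oscillating function of
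\begin{equation}\label{eq:Phi}
\Phi(d)=T(A,d)-T(A',d),\qquad \nabla\Phi=n^{1/6}\big(v_i^2-v_i'^2\big)_{i=1}^n.
\end{equation}
Equivalent pairs produce the threshold. Typical pairs have a large gradient and disappear upon integration by parts (Section~\ref{sect:second}).

The main difficulty lies with the remaining pairs. Random matrix estimates bound their probability by every power of $1/n$, whereas the integrand is as large as $e^{cn^2}$. Section~\ref{sect:collisions} overcomes this. If $\Phi$ and $\nabla\Phi$ are both small, then $v$ is almost annihilated by one of the matrices $A-SA'S$. When that matrix has large rank, few diagonals allow this. When it has small rank, there are few such $A'$.

In Section~\ref{sect:poisson}, a tiny change of $d$ is shown to move neighboring atoms independently of each other, apart from a common shift. This forces Poisson statistics.

Throughout, $n$ is large and $C$ denotes constants that depend only on $\nu$ and on parameters declared to be fixed. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For a function $\kappa$ on $\R$ we put $\kappa_\eta(s)=\eta^{-1}\kappa(s/\eta)$, and $U_\eps$ is the uniform density on $[-\eps,\eps]$.

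\part*{Part I. The Local Limit Law}

\section{The resolution of the Tracy--Widom law}\label{sect:main}

\begin{theorem}\label{thm:main}
Let $0<\eps=\eps_n\leq1$ and $L=L_n\to\infty$. Then, for all $d\in\R^n$,
\begin{equation}\label{eq:main}
\prob\big(\pi(A)>L\eps\big)-\frac{2\|f\|_\infty}{L}\;\leq\;\cD_\eps(d)\;\leq\;\Delta_\eps(d)\;\leq\;\prob\big(\pi(A)>\eps/L\big)+R_n(d),
\end{equation}
where $R_n\geq0$ and $\E R_n\to0$ as $n\to\infty$.
\end{theorem}

The first two inequalities are elementary. There are at most $1/(L\eps)$ classes of mass greater than $L\eps$. The variable $T_*$ lies within distance $\eps$ of one of the corresponding values of $T$ with probability at most $2\|f\|_\infty/L$, which gives the first inequality. The second follows by coupling the bin indices optimally. The last inequality is proved in Sections~\ref{sect:coarse}--\ref{sect:second}.

\begin{corollary}\label{cor:main}
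The following limits hold in mean with respect to $d$, both for $\Delta_\eps$ and for $\cD_\eps$.
\begin{enumerate}
\item[(a)] For any $\nu$ and $\eps=e^{-xN}$ with fixed $x>0$, the limit is $0$ if $x<H$ and $1$ if $x>H$.
\item[(b)] For random signs, the limit is $0$ if $\eps M\to\infty$ and $1$ if $\eps M\to0$.\footnote{The intermediate case is settled in Corollary~\ref{cor:profile}.}
\item[(c)] Let $A$ be the centered and normalized adjacency matrix of the random graph $G(n,p)$, with fixed $p\in(0,1)$, $p\neq1/2$. If, for fixed $x\in\R$,
\[
\log(1/\eps)=HN+x\sqrt{Np(1-p)}\,\Big|\log\frac{1-p}{p}\Big|,
\]
then the limit is $(2\pi)^{-1/2}\int_{-\infty}^xe^{-s^2/2}\,ds$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $P(A)$ be the probability of the single matrix $A$. Then $\pi(A)\geq P(A)$, and $\E\big(\pi(A)/P(A)\big)=\sum_A\pi(A)\leq2^n$. By Markov's inequality and the law of large numbers, $-N^{-1}\log\pi(A)\to H$ in probability, which gives (a) with $L=n$. In (b) we have $\pi(A)=1/M$. In (c), the two atoms of $\nu$ have different moduli, so $\pi(A)=P(A)$. The central limit theorem applies to $\log P(A)$, and we again take $L=n$.
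\end{proof}

\section{The top eigenpair and a first local limit law}\label{sect:coarse}

\subsection{Facts from the literature}\label{subsect:facts}
We write $Y\prec Z$, or $Y=O_\prec(Z)$, if for all fixed $\omega,K>0$ we have $\prob(|Y|>n^\omega Z)\leq n^{-K}$ for large $n$. When the bound is claimed on an event, $Y$ is multiplied by the indicator of that event.

With $d$ random, $W$ is a Wigner matrix. We use the following four results.
\begin{enumerate}
\item[(W1)] \emph{Rigidity and delocalization} \cite[Theorems~2.1 and 2.2]{EYY}. Let $\rho_{\rm sc}$ be the semicircle density on $[-2,2]$ and define $\zeta_j$ by $\int_{\zeta_j}^2\rho_{\rm sc}=j/n$. Then $\max_j|\lambda_j-\sqrt n\,\zeta_j|\prec n^{-1/6}$ and $\|v\|_\infty\prec n^{-1/2}$.
\item[(W2)] \emph{Convergence rate} \cite[Theorem~1.3]{SX}. For fixed $t_0\in\R$ and $\omega>0$, we have $\sup_{t>t_0}|\prob(T<t)-F_1(t)|\leq n^{-1/3+\omega}$ for large $n$.
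\item[(W3)] \emph{Edge universality} \cite[Theorem~1.2]{LY}. The two largest eigenvalues, rescaled, have the same joint limit law as for the GOE. The limit points are a.s.\ distinct, so $\prob(\lambda_1-\lambda_2\leq\omega_nn^{-1/6})\to0$ whenever $\omega_n\to0$.
\item[(W4)] \emph{Non-degeneracy} \cite[Theorem~3.3]{NTV}. There is a constant $B\geq1$ such that $\prob(\min_i|v_i|\leq n^{-B})\to0$.
\end{enumerate}

We also use standard perturbation theory \cite[Chap.~II]{Ka}. Suppose that $W$ has a top gap $\lambda_1-\lambda_2\geq\Gamma'>0$. Then $\partial\lambda_1/\partial d_i=v_i^2$ and, for symmetric $E$ and $j\geq1$,
\begin{equation}\label{eq:cauchy}
\Big|\frac{d^j}{ds^j}\lambda_1(W+sE)\Big|_{s=0}\leq C_j\|E\|^j\,\Gamma'^{\,1-j}.
\end{equation}
If $\|E\|\leq\Gamma'/4$, then $W+E$ has a top gap of at least $\Gamma'/2$ and, with a suitable choice of sign,
\begin{equation}\label{eq:DK}
|v(W+E)-v(W)|\leq4\|E\|/\Gamma'.
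\end{equation}

From now on, we fix
\[
\delta=\tfrac1{100},\qquad k=\lfloor n^\delta\rfloor,\qquad\Gamma=n^{-1/6-\delta},\qquad\cG=\{\lambda_1-\lambda_2\geq\Gamma/3\}.
\]

\subsection{Removing rows}
Let $J$ be a set of $k$ indices. Listing them first, we write
\[
W=\begin{pmatrix}W_J&X^T\\X&V\end{pmatrix}.
\]
The minor $V$ is a Wigner matrix of dimension $n'=n-k$, independent of $X$. We denote its eigenvalues by $\lambda_1^\circ\geq\lambda_2^\circ\geq\cdots$ and its orthonormal eigenvectors by $u=u_1,u_2,\ldots$\,. Put $\xi=X^Tu$.\footnote{Approximations like the following are known from the study of the minor process, see \cite{Hu,BCEHK}. We include a proof because we need the error bounds to hold with overwhelming probability on $\cG$.}

\begin{lemma}\label{lem:rows}
On the event $\cG$, uniformly in $J$,
\[
\sqrt n\,(\lambda_1-\lambda_1^\circ)-|\xi|^2\prec n^{-1/3+3\delta},\qquad\max_{i\in J}|nv_i^2-\xi_i^2|\prec n^{-1/3+3\delta}.
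\]
\end{lemma}

\begin{proof}
Split $v=(y,z)$ according to the blocks. By (W1), $|y|^2\prec k/n$. The eigenvalue equation gives $z^T(\lambda_1-V)z=z^TXy=y^T(\lambda_1-W_J)y$, and hence
\[
0\leq\lambda_1-\lambda_1^\circ\leq2\|W\|\,|y|^2/|z|^2\prec n^{-1/2+\delta}.
\]
By interlacing, $\lambda_2^\circ\leq\lambda_2$. We may therefore work on the event $\lambda_1^\circ-\lambda_2^\circ\geq\Gamma/4$, which depends only on $V$. Define
\[
G(x)=\sum_{j\geq2}\frac{u_ju_j^T}{x-\lambda_j^\circ},\qquad G=G(\lambda_1^\circ).
\]
We claim that
\begin{equation}\label{eq:trG}
\tr G-\sqrt n\prec n^{1/6+\delta},\qquad\|G\|_{\rm HS}\prec n^{1/6+\delta}.
\end{equation}
Fix a small $\omega>0$. The terms with $j\leq n^{2\omega}$ are each at most $4/\Gamma$. For $j>n^{2\omega}$, (W1) applied to $V$ gives, with overwhelming probability,
\[
\lambda_1^\circ-\lambda_j^\circ=\sqrt{n'}\,(2-\zeta_j)+O(n^{-1/6+\omega}),\qquad\sqrt{n'}\,(2-\zeta_j)\asymp n^{-1/6}j^{2/3}.
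\]
Now \eqref{eq:trG} follows from $\sum_jj^{-4/3}<\infty$ and from comparing the monotone sum with the integral $\int\rho_{\rm sc}(s)(2-s)^{-1}ds=1$.

Given $V$, the Hanson--Wright inequality \cite{RV} yields
\[
\|X^TGX-\sqrt n\,I\|\prec kn^{1/6+\delta},\qquad\|GX\|_{\rm HS}^2\prec kn^{1/3+2\delta},\qquad\|\xi\|_\infty\prec1.
\]
Moreover, $0\leq G-G(\lambda_1)\leq(\lambda_1-\lambda_1^\circ)G^2$, $\|W_J\|\prec k$ and $\lambda_1-2\sqrt n\prec n^{-1/6}$. Therefore
\[
\lambda_1-W_J-X^TG(\lambda_1)X=\sqrt n\,(I+E),\qquad\|E\|\prec n^{-1/3+2\delta}.
\]
With $\alpha=u^Tz$, the eigenvalue equation reads
\[
z=\alpha u+G(\lambda_1)Xy,\qquad(\lambda_1-\lambda_1^\circ)\alpha=\xi^Ty,\qquad\sqrt n\,(I+E)y=\alpha\xi.
\]
Since $|G(\lambda_1)Xy|\leq\|GX\|_{\rm HS}|y|\prec n^{-1/3+2\delta}$, we have $\alpha^2=1+O_\prec(n^{-2/3+4\delta})$. Both claims now follow from
\[
\sqrt n\,y=\alpha(I+E)^{-1}\xi,\qquad\sqrt n\,(\lambda_1-\lambda_1^\circ)=\xi^T(I+E)^{-1}\xi.\qedhere
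\]
\end{proof}

\subsection{Near orthogonality of the gradients}
Define $w\in\R^n$ by $w_i=nv_i^2-1$, so that $\sum_iw_i=0$. Primed quantities belong to $A'+\diag(d)$, with the \emph{same} $d$. We put
\[
\cE=\cE(A,A',d)=\Big|\frac{|w|^2}n-2\Big|+\Big|\frac{|w'|^2}n-2\Big|+\frac{|\langle w,w'\rangle|}n.
\]
The next lemma is a weak form of quantum unique ergodicity (cf.~\cite{BY}) that allows the test vector to depend on $d$.

\begin{lemma}\label{lem:gram}
On the event $\cG\cap\cG'$, we have $\cE\prec n^{-\delta/2}$.
\end{lemma}

\begin{proof}
Fix $J$ and condition on $A'$, $d$ and $V$. The $\xi_i$, $i\in J$, are then independent and uniformly subgaussian, with mean zero, variance one and fourth moment $3+O(\|u\|_\infty^2)$. Since $\|w'\|_\infty\prec1$, the moment inequalities for independent sums give
\[
\frac1k\sum_{i\in J}w_i'(\xi_i^2-1)\prec k^{-1/2},\qquad\frac1k\sum_{i\in J}(\xi_i^2-1)^2-2\prec k^{-1/2}.
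\]
By Lemma~\ref{lem:rows}, on $\cG$ the same bounds hold with $w_i$ in place of $\xi_i^2-1$. The resulting quantities are $O(n^2)$ deterministically, so the bounds are equivalent to bounds on all fixed moments. By Jensen's inequality, they persist when we average over all $J$. The averages are $\langle w,w'\rangle/n$ and $|w|^2/n-2$. The term with $|w'|^2$ follows by symmetry.
\end{proof}

\subsection{A polynomial resolution}

\begin{proposition}\label{prop:coarse}
Fix $\kappa\in C_c^\infty(\R)$ with $\int\kappa=1$, and let $\eta=n^{-3/5}$. Then
\[
\E\|\mu_d*\kappa_\eta-f\|_1\to0.
\]
\end{proposition}

\begin{proof}
Fix $J$. Given $V$ and $d$, the law of each $\xi_i$ is within Wasserstein distance $C\sum_j|u(j)|^3\leq C\|u\|_\infty$ of the standard normal law \cite{Go}. We can thus construct a standard normal vector $Z\in\R^J$, independent of $(V,d)$, with $\E|\xi_i-Z_i|\leq n^{-1/2+\delta}$. Put
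\[
T^\circ=n^{1/6}\big(\lambda_1^\circ-2\sqrt n\,\big),\qquad\tilde T=T^\circ+n^{-1/3}|Z|^2.
\]
By Lemma~\ref{lem:rows} and (W3), with probability tending to one,
\[
|T-\tilde T|\leq n^{-2/3+4\delta}=o(\eta).
\]
We have $\|\kappa_\eta(\cdot-T)-\kappa_\eta(\cdot-\tilde T)\|_1\leq C\min(1,|T-\tilde T|/\eta)$ and $f*\kappa_\eta\to f$ in $L^1$. So it suffices to prove $\E\|\tilde f_d-f\|_1\to0$, where $\tilde f_d$ is the conditional density of $\tilde T$ given $d$.

The density $h$ of $n^{-1/3}|Z|^2$ is unimodal, so
\[
\|h'\|_1=2\max h\leq Cn^{1/3-\delta/2},
\]
and $\tilde f_d=\E\big(h(\cdot-T^\circ)\mid d\big)$. The gradient of $T^\circ$ with respect to $d$ has squared norm at most $n^{1/3}\|u\|_\infty^2$. Let $d'$ be an independent copy of $d$. The Gaussian Poincar\'e inequality and (W1) give
\[
\E|T^\circ(A,d)-T^\circ(A,d')|\leq Cn^{-1/3+\delta/4}.
\]
Hence the unconditional density $\tilde f$ of $\tilde T$ satisfies $\E\|\tilde f_d-\tilde f\|_1\leq Cn^{-\delta/4}$.

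Finally, $T^\circ=a_nT^{(n')}-c_n$, where $T^{(n')}$ is the rescaled largest eigenvalue in dimension $n'$, $a_n\to1$ and $c_n\to0$. The density $f_n$ of $a_nT_*-c_n+n^{-1/3}|Z|^2$, with independent summands, tends to $f$ in $L^1$. The difference $\tilde f-f_n$ is the convolution of $h'$ with a difference of distribution functions. By (W2), it is uniformly
\[
O\big(n^{-1/3+\delta/4}\|h'\|_1\big)+O\Big(\int_1^\infty|h'|\Big)=o(1)
\]
on every compact interval. As $\tilde f$ and $f$ are probability densities, this implies $\|\tilde f-f\|_1\to0$.
\end{proof}

\section{Collisions of largest eigenvalues}\label{sect:collisions}

\subsection{Regular pairs}
For $s=1,2,3$, let $\cR_s$ be the set of $(A,d)$ such that
\[
\|d\|_\infty\leq s\log n,\quad\|W\|\leq3s\sqrt n,\quad\lambda_1-\lambda_2\geq\frac\Gamma s,\quad\frac{n^{-B}}s\leq|v_i|\leq sn^{-1/2+\delta/2}\ \ (i=1,\ldots,n).
\]
These sets are invariant under switching and are contained in $\cG$. By (W1), (W3) and (W4), we have $\prob(\cR_1)\to1$. We write $\cR_s(A,A')$ for the set of $d$ such that both $(A,d)$ and $(A',d)$ belong to $\cR_s$.

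Put $r_0=n^{-B-4}$. Let $s\leq2$, $(A,d)\in\cR_s$ and $\|d'-d\|_\infty\leq r_0$. By \eqref{eq:DK}, the top eigenvector moves by at most $n\|d'-d\|_\infty$. Therefore
\begin{equation}\label{eq:stable}
(A,d')\in\cR_{s+1},\qquad|\nabla T(A,d')-\nabla T(A,d)|\leq\tfrac12n^2\|d'-d\|_\infty.
\end{equation}
If also $(A',d)\in\cR_s$, then $\cE$ changes by at most $1/n$ in passing from $d$ to $d'$.

The aim of this section is the following estimate for the difference $\Phi$ in \eqref{eq:Phi}. Its point is that the bound stays proportional to $\eps$ at all scales.

\begin{proposition}\label{prop:collision}
Fix $\theta>0$. For large $n$ and all $\eps>0$,
\[
\prob\big(A\not\sim A',\ \pi(A')\leq\eps,\ d\in\cR_2(A,A'),\ \cE>\theta,\ |\Phi|\leq\eps\big)\leq\frac\eps n.
\]
\end{proposition}

The proof, in Section~\ref{subsect:collisionproof}, rests on three lemmas about fixed matrices $A$ and $A'$. In them, $\prob_d$ denotes probability with respect to $d$ alone.

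\subsection{Differences of small rank}
The entries of any matrix $A-SA'S$ lie in the finite set $\cQ=\{a\pm a':a,a'\in\operatorname{supp}\nu\}$, which contains $0$. Let $q=\#\cQ$, and let $\omega_0$ be the least distance between two of its points.

Call a sequence of rows of such a matrix \emph{separated} if each row has distance greater than $\omega_0/(4n)$ from the linear span of the preceding ones. Let $r(A,A')$ be the largest $r$ such that, for every $S$, the matrix $A-SA'S$ has a separated sequence of $r$ rows. A single nonzero row is separated, so
\[
A\not\sim A'\quad\Longrightarrow\quad r(A,A')\geq1.
\]

\begin{lemma}\label{lem:count}
For given $A$ and $1\leq r\leq n$, there are at most $2^nq^{2rn}$ matrices $A'$ with $r(A,A')<r$.
\end{lemma}

\begin{proof}
There are at most $2^n$ choices of $S$, so it suffices to count the matrices $Q$ with entries in $\cQ$ that have no separated sequence of $r$ rows. Take a maximal separated sequence, of length $l<r$. As a list of vectors, it can be chosen in at most $q^{rn}$ ways. All rows of $Q$ lie within distance $\omega_0/(4n)$ of its span $\mathcal V$.

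Choose a set $I$ of $l$ coordinates for which the corresponding minor of the sequence has maximal modulus. By Cramer's rule, $\|y\|_\infty\leq\sum_{i\in I}|y_i|$ for all $y\in\mathcal V$. Suppose that two vectors of $\cQ^n$ lie within distance $\omega_0/(4n)$ of $\mathcal V$ and agree on $I$. Then they differ in each coordinate by at most $(l+1)\omega_0/(2n)<\omega_0$, so they are equal. Hence there are at most $q^r$ choices for each row of $Q$.
\end{proof}

\subsection{Near tangencies}
The next proof treats the diagonal as a function of the eigenvector, a change of variables that goes back to Kunz and Souillard \cite{KS}.

\begin{lemma}\label{lem:tangent}
There is a constant $C_1$ such that, for all $A$, $A'$ and $\gamma>0$,
\[
\prob_d\big(d\in\cR_3(A,A'),\ |\Phi|\leq\gamma,\ |\nabla\Phi|\leq\gamma\big)\leq n^{C_1n}\gamma^{\,r(A,A')}.
\]
\end{lemma}

\begin{proof}
Let $d$ belong to the event, and choose $S$ so that $Sv'$ has the same signs as $v$. By \eqref{eq:Phi} and the lower bound on the coordinates, $|v-Sv'|\leq2n^B\gamma$. The matrix $Q=A-SA'S=W-SW'S$ satisfies
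\[
Qv=(\lambda_1-\lambda_1')v+(\lambda_1'-SW'S)(v-Sv').
\]
Hence the vector $y=(\lambda_1+10\sqrt n\,)v$ lies in
\[
Y_S=\big\{y\in\R^n:\ |y|\leq19\sqrt n,\ \ \min_i|y_i|\geq n^{-B},\ \ |Qy|\leq n^{B+2}\gamma\big\}.
\]
A separated sequence of $r=r(A,A')$ rows of $Q$ spans a parallelepiped of volume at least $(\omega_0/(4n))^r$. Therefore
\[
\operatorname{vol}(Y_S)\leq\big(8n^{B+3}\gamma/\omega_0\big)^r\,(38\sqrt n\,)^{n-r}.
\]
The eigenvalue equation recovers $d$ from $y$:
\[
d_i=|y|-10\sqrt n-\frac{(Ay)_i}{y_i}\qquad(i=1,\ldots,n).
\]
On $Y_S$, the partial derivatives of this map are bounded by $n^{2B+2}$, so its Jacobian is at most $n^{(2B+3)n}$ in modulus. Since the Gaussian density is at most one, the image of $Y_S$ has probability at most $n^{(2B+3)n}\operatorname{vol}(Y_S)$. Summing over $S$ completes the proof.
\end{proof}

\subsection{Transversal crossings}

\begin{lemma}\label{lem:cross}
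Let $0<\gamma\leq1$, and let $\cY\subset\cR_2(A,A')$ be a Borel set on which $|\nabla\Phi|\geq\gamma$. Let $\cY^+$ be its closed $\gamma r_0$-neighborhood in the maximum norm. Then, for all $\eps>0$,
\[
\prob_d\big(d\in\cY,\ |\Phi|\leq\eps\big)\leq n^{B+6}\,\eps\,\gamma^{-2}\,\prob_d(\cY^+).
\]
\end{lemma}

\begin{proof}
At each point of $\cY$ we have $|\partial_i\Phi|\geq\gamma/\sqrt n$ for some $i$. Fix $i$, and cut each line parallel to the $i$-th axis into intervals of length $\gamma r_0$. An interval that contains such a point lies in $\cY^+$. By \eqref{eq:stable}, $|\partial_i\Phi|\geq\gamma/(2\sqrt n\,)$ throughout that interval. Its part where $|\Phi|\leq\eps$ thus has length at most $4\sqrt n\,\eps/\gamma$. The Gaussian density varies on the interval by a factor of at most two. Summing over the intervals, integrating over the lines and summing over $i$ gives the bound $8n^{3/2}\eps\gamma^{-2}r_0^{-1}\prob_d(\cY^+)$.
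\end{proof}

\subsection{Proof of Proposition~\ref{prop:collision}}\label{subsect:collisionproof}
Fix $\alpha\in(0,1)$ so small that $q^{2\alpha}\leq p_*^{-1/7}$. Fix $K$ with $K\alpha\geq2C_1+2$, and put $\gamma_0=n^{-K}$. If $\eps>\gamma_0$, the claim follows from Lemma~\ref{lem:gram}. We therefore assume $\eps\leq\gamma_0$.

\subsubsection*{Pairs with $1\leq r(A,A')<\alpha n$}
We apply Lemmas~\ref{lem:tangent} and \ref{lem:cross} with $\gamma=\eps^{1/3}$, according to whether $|\nabla\Phi|\leq\gamma$ or not. This gives
\[
\prob_d\big(d\in\cR_2(A,A'),\ |\Phi|\leq\eps\big)\leq\big(n^{C_1n}+n^{B+6}\big)\eps^{1/3}.
\]
A matrix $A'$ with $\pi(A')\leq\eps$ has probability at most
\[
\min(\eps,p_*^N)\leq\eps^{2/3}p_*^{N/3}.
\]
By Lemma~\ref{lem:count}, these pairs contribute at most
\[
\eps\cdot\big(n^{C_1n}+n^{B+6}\big)\,2^nq^{2\alpha n^2+2n}\,p_*^{N/3}\leq\eps\,e^{-cn^2}
\]
for some $c>0$, since $N/3\sim n^2/6$.

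\subsubsection*{Pairs with $r(A,A')\geq\alpha n$}
By Lemma~\ref{lem:tangent} and the choice of $K$, for all $\gamma\leq\gamma_0$,
\begin{equation}\label{eq:far}
\prob_d\big(d\in\cR_3(A,A'),\ |\Phi|\leq3\gamma,\ |\nabla\Phi|\leq3\gamma\big)\leq n^{-n}\gamma^3.
\end{equation}
So the part of the event where $|\nabla\Phi|\leq\eps$ contributes at most $n^{-n}\eps^3$.

Next, for $\gamma=2^j\eps\leq\gamma_0$ with $j\geq0$, let
\[
\cY=\big\{d\in\cR_2(A,A'):\ |\Phi|\leq\eps,\ \gamma<|\nabla\Phi|\leq2\gamma\big\}.
\]
By \eqref{eq:stable}, $\cY^+$ is contained in the event in \eqref{eq:far}. Lemma~\ref{lem:cross} gives $\prob_d(\cY)\leq n^{B+6-n}\eps\gamma$. The sum over $j$ is at most $2n^{B+6-n}\eps$.

It remains to consider the set $\cY$ of all $d\in\cR_2(A,A')$ with $|\nabla\Phi|\geq\gamma_0$ and $\cE>\theta$. On $\cY^+$ we have $d\in\cR_3(A,A')$ and $\cE>\theta/2$. We apply Lemma~\ref{lem:cross} and then average over $A$ and $A'$. The contribution is at most
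\[
\eps\,n^{B+6+2K}\,\prob\big(\cG\cap\cG',\ \cE>\theta/2\big),
\]
which is $O(\eps/n^2)$ by Lemma~\ref{lem:gram}. Adding up the contributions proves the proposition.\qed

\section{From the polynomial resolution to the entropy limit}\label{sect:second}

\subsection{The second moment}
For a set $\cL$ of matrices, let $\mu_d^{\cL}$ be the part of $\mu_d$ that comes from $A\in\cL$. Fix an integer $m\geq60(B+7)$. Fix also a smooth function $\kappa$, supported in $[-1,1]$ and necessarily of both signs, with
\[
\int\kappa=1,\qquad\int s^j\kappa(s)\,ds=0\quad(1\leq j<m).
\]

\begin{proposition}\label{prop:second}
Fix $a\in\{1/4,\,B+5\}$ and put $\eta=n^{-a-7/20}$. Let $\eps\leq\eta/n$ and $L\to\infty$, and let $\cL$ be a set of matrices on which $\pi(A)\leq\eps/L$. If $a=1/4$, assume in addition that $\eps\geq n^{-K}$ for some fixed $K$. Then
\[
\E\big\|\mu_d^{\cL}*U_\eps-\mu_d^{\cL}*\kappa_\eta\big\|_1\to0.
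\]
\end{proposition}

\begin{proof}
Since $\|U_\eps*\kappa_\eta-\kappa_\eta\|_1\leq C/n$, it suffices to prove
\[
\E\|\mu_d^{\cL}*\psi\|_1\to0,\qquad\psi=U_\eps-U_\eps*\kappa_\eta.
\]
The autocorrelation $\Psi(s)=\int\psi(x)\psi(x+s)\,dx$ satisfies $\|\Psi\|_1\leq C$ and
\begin{equation}\label{eq:Psi}
|\Psi|\leq C\eps^{-1}\mathbf 1_{[-2\eps,2\eps]}+C\eta^{-1}\mathbf 1_{[-4\eta,4\eta]}.
\end{equation}
It is orthogonal to the polynomials of degree less than $m$. Hence $\Psi=\Theta^{(m)}$ for a function $\Theta$ that is supported in $[-4\eta,4\eta]$ and satisfies $|\Theta|\leq C\eta^{m-1}$.

\subsubsection*{Truncation}
With $\tau=n^{-a}$ and independent standard normal vectors $b$ and $g$, write
\begin{equation}\label{eq:OU}
d=\sqrt{1-\tau^2}\,b+\tau g.
\end{equation}
Let $\mu^\circ$ be the part of $\mu_d^{\cL}$ that comes from matrices with $(A,b)\in\cR_1$. This condition does not involve $g$, so it does not interfere with integration by parts in $g$.

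Let $\chi(g)=\prod_i\chi_0(g_i/\log n)$, where $\chi_0:\R\to[0,1]$ is smooth, equals one on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. Note that
\begin{equation}\label{eq:close}
(A,b)\in\cR_1,\ \ \|g\|_\infty\leq\log n\quad\Longrightarrow\quad\|d-b\|_\infty\leq2\tau\log n.
\end{equation}
For each $R>0$, the Cauchy--Schwarz inequality on $[-R-1,R+1]$ gives
\[
\E\|\mu_d^{\cL}*\psi\|_1\leq C\Big(\prob(\cR_1^c)+\E(1-\chi)+\prob(|T|>R)\Big)+\Big((2R+2)\,\E\big(\chi\,\|\mu^\circ*\psi\|_2^2\big)\Big)^{1/2}.
\]
As $T$ is tight, it is enough to show that
\begin{equation}\label{eq:pairs}
\E\big(\chi\,\|\mu^\circ*\psi\|_2^2\big)=\E\big(\chi(g)\,\Psi(\Phi(d));\ A,A'\in\cL,\ b\in\cR_1(A,A')\big)
\end{equation}
tends to zero. We distinguish three kinds of pairs.

\subsubsection*{Equivalent pairs}
By \eqref{eq:Psi}, they contribute at most
\[
C\eps^{-1}\,\prob(A\in\cL,\ A'\sim A)\leq C/L.
\]

\subsubsection*{Inequivalent pairs with $\cE(A,A',b)>1/2$}
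If $a=1/4$, then $|\Psi|\leq Cn^K$, and the contribution tends to zero by Lemma~\ref{lem:gram}. If $a=B+5$, then \eqref{eq:close} and \eqref{eq:stable} show that $d\in\cR_2(A,A')$ and $\cE(A,A',d)>1/4$. We apply Proposition~\ref{prop:collision} with $2\eps$ and with $4\eta$ in place of $\eps$. By \eqref{eq:Psi}, the contribution is at most $C/n$.

\subsubsection*{Inequivalent pairs with $\cE(A,A',b)\leq1/2$}
Fix $A$, $A'$ and $b$, and evaluate $w,w'$ at $b$. Then $|w-w'|^2\geq3n$. The unit vector $e=(w-w')/|w-w'|$ therefore satisfies $\|e\|_\infty\leq2n^{-1/2+\delta}$. Let $\partial$ be the derivative with respect to $g$ in the direction $e$. By \eqref{eq:Phi},
\[
\partial\Phi=\tau n^{1/6}\sum_ie_i\big(v_i(d)^2-v_i'(d)^2\big).
\]
With $b$ in place of $d$, the sum equals $|w-w'|/n\geq\sqrt3\,n^{-1/2}$. By \eqref{eq:DK} and \eqref{eq:close}, passing from $b$ to $d$ changes it by at most
\[
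C\|e\|_\infty\,\frac{\tau\log n}\Gamma\leq Cn^{-1/2-1/12+2\delta}\log n=o(n^{-1/2}).
\]
Both top gaps stay above $\Gamma/2$, so \eqref{eq:cauchy} applies as well. On the support of $\chi$, we obtain
\[
\partial\Phi\geq\sigma:=\tau n^{-1/3},\qquad|\partial^j\Phi|\leq C_jn^{1/6}(\tau\|e\|_\infty)^j\,\Gamma^{1-j}\leq C_j\sigma\quad(j\geq2).
\]
Consequently, $|\partial^j(1/\partial\Phi)|\leq C_j/\sigma$ for all $j\geq0$.

Let $\phi$ be the product of $\chi$ and the Gaussian density. Then $\|\partial^j\phi\|_1\leq C_j$. Indeed, the derivatives of $\chi$ are polynomially bounded in $n$ and vanish unless $\|g\|_\infty\geq\frac12\log n$, an event whose probability is smaller than every power of $1/n$. Since
\[
\Psi(\Phi)=\Big(\frac1{\partial\Phi}\,\partial\Big)^m\Theta(\Phi),
\]
integrating by parts $m$ times gives
\[
\Big|\int\phi(g)\,\Psi(\Phi)\,dg\Big|\leq C\eta^{m-1}\sigma^{-m}=C\eta^{-1}n^{-m/60}\leq C/n.
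\]
Altogether, \eqref{eq:pairs} is at most $C/L+o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\eps_1=n^{-B-7}$. We first apply Proposition~\ref{prop:second} with $a=1/4$, $\eps=\eps_1$, $L=n$, and with $\cL$ the set of all matrices. Here $\eta=n^{-3/5}$, so Proposition~\ref{prop:coarse} gives
\begin{equation}\label{eq:stage1}
\E\|\mu_d*U_{\eps_1}-f\|_1\to0.
\end{equation}

Now let $\eps\leq\eps_1$, $L\to\infty$ and $\cL=\{A:\pi(A)\leq\eps/L\}$. We apply Proposition~\ref{prop:second} with $a=B+5$ twice, to $\eps$ and to $\eps_1$. This gives
\[
\E\|\mu_d^{\cL}*U_\eps-\mu_d^{\cL}*U_{\eps_1}\|_1\to0.
\]
Since $\mu_d^{\cL}*U_{\eps_1}\leq\mu_d*U_{\eps_1}$, it follows from \eqref{eq:stage1} that $\E\int(\mu_d^{\cL}*U_\eps-f)_+\to0$. The remaining part of $\mu_d$ has mass $\prob(A\notin\cL)$. Thus, with an error that tends to zero in mean,
\begin{equation}\label{eq:stage2}
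\frac12\|\mu_d*U_\eps-f\|_1=\int(\mu_d*U_\eps-f)_+\leq\prob\big(\pi(A)>\eps/L\big)+o(1).
\end{equation}
Convolution with $U_\eps$ moves mass by at most $\eps$, so the left-hand side is at least $\cD_\eps(d)$. For $\eps>\eps_1$, we have $\cD_\eps\leq\cD_{\eps_1}$, which tends to zero in mean by \eqref{eq:stage1}. Hence, for every sequence $\eps$,
\begin{equation}\label{eq:Dbound}
\cD_\eps(d)\leq\prob\big(\pi(A)>\eps/L\big)+o(1).
\end{equation}

Finally, let $\eps'=\eps/\sqrt L$. If $|T-T_*|\leq\eps'$, then both lie in the same bin unless $T_*$ is within distance $\eps'$ of $\eps\mathbb Z$. That event has probability at most $2\eps'(\eps^{-1}+\|f'\|_1)\leq C/\sqrt L$. So
\[
\Delta_\eps(d)\leq\cD_{\eps'}(d)+C/\sqrt L.
\]
Applying \eqref{eq:Dbound} with $\eps'$ and $\sqrt L$ in place of $\eps$ and $L$ completes the proof.\qed

\part*{Part II. The Critical Resolution}

\section{Poisson statistics for random signs}\label{sect:poisson}

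In this section, $\nu(\pm1)=1/2$. Let $A_1,\ldots,A_M$ represent the switching classes, and put $T_j(d)=T(A_j,d)$. We magnify these $M$ numbers near $t\in\R$:
\[
\Xi_t=\sum_{j=1}^M\delta_{M(T_j(d)-t)}.
\]
The only randomness in this point process is that of $d$.

\begin{theorem}\label{thm:poisson}
In measure with respect to $t$, the process $\Xi_t$ converges in distribution to the Poisson process on $\R$ of constant intensity $f(t)$. That is, for every $R>0$ and every continuous $\varphi\geq0$ of compact support,
\[
\int_{-R}^R\Big|\E\,e^{-\Xi_t(\varphi)}-e^{-c_\varphi f(t)}\Big|\,dt\to0,\qquad c_\varphi=\int(1-e^{-\varphi}).
\]
\end{theorem}

The proof uses only information about pairs of matrices. It adapts Dobrushin's observation \cite{Do} that large independent displacements turn a configuration of given density into a Poisson process.

\begin{proof}
Let $t$ be uniform on $[-R,R]$ and independent of everything else, and let $\varphi$ be supported in $[-c,c]$. We fix $\ell\geq1$ and $\Lambda>c+1$, and will take the limits $n\to\infty$, $\ell\to\infty$, $\Lambda\to\infty$ in this order. Write $d$ as in \eqref{eq:OU}, now with $\tau=\ell n^{1/3}/M$, and put
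\[
x_j=M(T_j(b)-t),\qquad x_j'=M(T_j(d)-t).
\]
We will use repeatedly that, given $b$ and $g$, each of these numbers falls into an interval $I$ with probability at most $|I|/(2RM)$.

Suppose that $(A_j,b)\in\cR_1$ and $\|g\|_\infty\leq\log n$. Let $w^j$ be the vector $w$ that belongs to $(A_j,b)$. Since $M\tau^2$ is exponentially small, Taylor's formula and \eqref{eq:stable} give, uniformly in $j$,
\begin{equation}\label{eq:move}
x_j'=x_j+\ell(Y_0+Y_j)+o(1),\qquad Y_0=n^{-1/2}\sum_ig_i,\qquad Y_j=n^{-1/2}\langle g,w^j\rangle.
\end{equation}
Given $b$ and $t$, these variables are jointly Gaussian. The variable $Y_0$ is standard normal and independent of the others, because the entries of each $w^j$ sum to zero. The covariance of $Y_i$ and $Y_j$ is $\langle w^i,w^j\rangle/n$.

Call $j$ \emph{retained} if $(A_j,b)\in\cR_1$ and $|x_j|\leq\Lambda\ell$. The expected number of retained indices is at most $\Lambda\ell/R$.

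\subsubsection*{The other indices are negligible}
If $j$ is not retained and $|x_j'|\leq c$, then $(A_j,b)\notin\cR_1$ or $|x_j'-x_j|>\Lambda\ell-c$. Neither event involves $t$. For a uniformly chosen $j$, the conditional variance of $Y_0+Y_j$ tends to $3$ in probability, by Lemma~\ref{lem:gram}. So the expected number of such indices has limit superior at most
\[
\frac cR\,\prob\big(\sqrt3\,|Y_0|\geq\Lambda-c\big).
\]
This does not depend on $\ell$ and tends to zero as $\Lambda\to\infty$.

\subsubsection*{The retained points move independently}
Fix $\theta>0$. By Lemma~\ref{lem:gram}, the expected number of retained $j$ with $\big||w^j|^2/n-2\big|>\theta$ tends to zero. We apply Proposition~\ref{prop:collision} with $\eps=2\Lambda\ell/M$. It shows that the expected number of retained pairs $i\neq j$ with $|\langle w^i,w^j\rangle|/n>\theta$ is at most
\[
M^2\cdot\frac{2\Lambda\ell}{Mn}\cdot\frac{\Lambda\ell}{RM}\to0.
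\]
The number of retained indices is tight. Hence, as $n\to\infty$, we may replace the retained $Y_j$ in \eqref{eq:move} by independent $N(0,2)$ variables. Let $p$ be their density. Up to errors that vanish in mean in the iterated limit, $\E(e^{-\Xi_t(\varphi)}\mid b,t)$ equals
\begin{equation}\label{eq:product}
\E_{Y_0}\prod_{j\text{ retained}}\Big(1-\frac1\ell\,p_\ell\Big(\frac{x_j}\ell+Y_0\Big)\Big),\qquad p_\ell(x)=\int\big(1-e^{-\varphi(y)}\big)\,p\Big(x-\frac y\ell\Big)\,dy.
\end{equation}
As $\ell\to\infty$, we have $p_\ell\to c_\varphi p$ uniformly.

\subsubsection*{The retained points have density $f(t)$}
For a fixed interval $I=[x-s,x+s]$,
\[
\frac1\ell\,\#\{j:x_j/\ell\in I\}=|I|\cdot\big(\mu_b*U_{s\ell/M}\big)(t+x\ell/M).
\]
The bound \eqref{eq:stage2} applies to $\eps=s\ell_n/M$ and $L=s\ell_n$, for any sequence $\ell_n\to\infty$ that grows slowly enough. It follows that
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\E\|\mu_b*U_{s\ell/M}-f\|_1=0.
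\]
The expected number of $j$ with $x_j/\ell\in I$ and $(A_j,b)\notin\cR_1$ tends to zero as $n\to\infty$. So the measure $\ell^{-1}\sum_{j\text{ retained}}\delta_{x_j/\ell}$ converges weakly, in probability, to $f(t)$ times Lebesgue measure on $[-\Lambda,\Lambda]$. Therefore \eqref{eq:product} converges in probability to
\[
\E_{Y_0}\exp\Big(-c_\varphi f(t)\int_{-\Lambda}^\Lambda p(x+Y_0)\,dx\Big).
\]
As $\Lambda\to\infty$, this tends to $e^{-c_\varphi f(t)}$. Averaging over $b$ finishes the proof.
\end{proof}

We can now complete Corollary~\ref{cor:main}(b).

\begin{corollary}\label{cor:profile}
Let $\eps M\to c\in(0,\infty)$, and let $\Pi_x$ denote a Poisson variable of mean $x$. Then
\[
\E\Delta_\eps\to\frac1c\int_\R\E\big(cf(t)-\Pi_{cf(t)}\big)_+\,dt\;>\;0.
\]
In particular, for random signs and $0<\eps\leq1$, we have $\E\Delta_\eps\to0$ if and only if $\eps M\to\infty$.
\end{corollary}

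\begin{proof}
Adding $n^{-1/6}s$ to all entries of $d$ shifts every $T_j$ by $s$. This changes the law of $d$ by at most $n^{1/3}|s|$ in total variation. Shifting $f$ by $s$ changes it by at most $\|f'\|_1|s|$ in $L^1$. So we may average over the offset of the bins, at the cost of an error $o(1)$:
\[
\E\Delta_\eps=\frac1{\eps M}\int_\R\E\Big(M\int_t^{t+\eps}f-\Xi_t\big([0,\eps M)\big)\Big)_+dt+o(1).
\]
By Theorem~\ref{thm:poisson}, applied to a countable convergence-determining family of functions $\varphi$, every subsequence has a further subsequence along which $\Xi_t$ converges in distribution for almost every $t$. The integrand is bounded by $M\int_t^{t+\eps}f$, which converges to $cf(t)$ in $L^1$. Dominated convergence gives the limit. The last assertion follows from this and Corollary~\ref{cor:main}(b) by passing to subsequences.
\end{proof}

\begin{remark}
Theorem~\ref{thm:poisson} also shows how accurately a prescribed largest eigenvalue can be produced by choosing signs. In measure with respect to the target $t$, the rescaled error
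\[
2Mf(t)\min_A|T(A,d)-t|
\]
converges to a standard exponential variable, where the minimum runs over all symmetric sign patterns.
\end{remark}

\end{document}
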